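# Constants of nonlinear locally nilpotent derivations and invariants of unipotent groups on relatively free algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drensky and Gupta proved that a nonzero *linear* locally nilpotent derivation of a relatively free associative algebra of rank at least 2 has a non-finitely generated algebra of constants, unless the variety is Lie nilpotent. We remove linearity and allow unipotent groups of any dimension. If such a group acts nontrivially with finitely generated invariants, its dimension is at least a structural invariant of the algebra, which we call its width. This bound is attained. In particular, the Drensky–Gupta theorem holds for all locally nilpotent derivations in free associative algebras and in nonmatrix varieties. It does not extend without exception: for every $m\ge5$, the algebra of $m$ generic $2\times2$ matrices has a nonzero triangular derivation with finitely generated constants.

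## 1. Introduction

Let $K$ be a field of characteristic 0. Algebras are associative and unital. Let $F=F_m(\mathfrak W)$ be the relatively free algebra on $X=\{x_1,\dots,x_m\}$, $m\ge2$, in a nontrivial variety $\mathfrak W$. We write $M_n$ and $UT_n$ for the algebras of all and of upper triangular $n\times n$ matrices. The image of $a\in F$ in the polynomial ring $K[X]$ is denoted by $\bar a$.

### Previous results

For a nonzero linear locally nilpotent derivation $\delta$, Drensky and Gupta [DG, Theorem 6.4] proved that $F^\delta=\ker\delta$ is not finitely generated if $UT_2\in\mathfrak W$. Drensky [D1] proved the converse. Also for linear actions, Domokos and Drensky [DD] construct generators of the invariants in Lie nilpotent varieties, and Koryukin [Ko] decides finite generation in the free algebra. The constants of linear derivations of free metabelian algebras are described in [DDF].

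The strongest nonlinear result that we know is due to Drensky and Makar-Limanov [DM]. They give an infinite free generating set for the kernel of every nonzero locally nilpotent derivation of $K\langle x,y\rangle$. Their proof uses the classification of these derivations, which is special to rank 2. For derivations admitting slices, see [Ba].

### New results

By Kemer's theorem ([Ke], [AKK, Theorem 1.1]), a finitely generated PI-algebra has, after a field extension, the same identities as a finite-dimensional algebra. For a unital algebra the latter can be taken unital, since identities stable under $x\mapsto x+1$ survive the adjunction of a unit.

**Definition.** If $F$ is a PI-algebra, its *width* $w(F)$ is the least $r$ with the following property. Over some algebraically closed extension of $K$, the algebra $F$ has the same identities as a finite direct product of finite-dimensional algebras, each with at most $r$ isomorphism classes of simple modules. For $F=K\langle X\rangle$ put $w(F)=\infty$.

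All group actions below are by algebra automorphisms and are *rational*: the algebra is a union of finite-dimensional algebraic representations. They need not preserve the span of $X$ or the grading. Locally nilpotent derivations correspond to actions of the one-dimensional group $\mathbb G_a$.

**Theorem A.** *Let a unipotent algebraic group $U$ act nontrivially on $F$. If $\dim U<w(F)$, then $F^U$ is not finitely generated. In particular, no nontrivial unipotent group action on $K\langle X\rangle$ has finitely generated invariants.*

For a proper variety, let $n(\mathfrak W)$ be the largest $n$ with $M_n\in\mathfrak W$, and let $\exp F$ be the PI-exponent of $F$.

**Theorem B.** *Let $UT_2\in\mathfrak W$, and let $\delta$ be any nonzero locally nilpotent derivation of $F$. Then $F^\delta$ is not finitely generated in each of the following cases.*

- (a) *$F$ is the free associative algebra.*
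- (b) *$M_2\notin\mathfrak W$.*
- (c) *$\mathfrak W$ is proper and $\exp F\ne n(\mathfrak W)^2$. For instance, this holds if $\exp F$ is not a square.*
- (d) *$\mathfrak W$ is generated by a block triangular algebra $UT(n_1,\dots,n_r)$ with $r\ge2$.*
- (e) *$F$ is the algebra of two generic $2\times2$ matrices.*
- (f) *$\mathfrak W$ is arbitrary, and some $v\in F$ satisfies $\delta^2v=0$ and $\overline{\delta v}\neq0$.*

Case (f) alone contains the Drensky–Gupta theorem: take $v=x_2$, where $\delta x_2=x_1$ and $\delta x_1=0$.

The next theorem shows that some hypothesis is needed in Theorem B, and that the bound in Theorem A is attained.

**Theorem C.**

1. *Let $K$ be algebraically closed and $m\ge5$. The algebra of $m$ generic $2\times2$ matrices has a derivation of the form*
$$\delta x_1=\dots=\delta x_{m-1}=0,\qquad \delta x_m=f(x_1,\dots,x_{m-1})\ne0,$$
*whose algebra of constants is finitely generated.*
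2. *For every $d\geq1$, the algebra $F_2(\operatorname{var}UT_d)$ has width $d$ and admits a faithful action of $\mathbb G_a^d$ with finitely generated invariants.*

We do not settle all algebras of width one. In particular, we do not know whether derivations as in Theorem C(1) exist for three or four generic $2\times2$ matrices, or for generic matrices of larger size.

**Sources of the methods.** Section 3 adapts Kemer's lemmas as presented in [AKK]. The transcendence degree comparison in Section 4 extends that of [DG, Proposition 6.2]. The operator $b\mapsto vbh-hbv$ in Section 5 occurs in [DG] and [DM]. The general position step in Section 7 is modelled on Bruns's construction of ideals with prescribed syzygies [Br].

## 2. Preliminaries

Forming $F$ and $F^U$ commutes with field extension, and finite generation is preserved by it. In the proofs of Theorems A and B we may therefore assume that $K$ is algebraically closed and that the product defining $w(F)$ exists over $K$.

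We use the following standard facts about a unipotent group $U$.

- **(U1)** As a variety, $U$ is an affine space. Every nonzero rational $U$-module has a nonzero fixed vector.
- **(U2)** If $U$ acts on a finitely generated commutative domain $R$, then $\operatorname{trdeg}R^U\ge\operatorname{trdeg}R-\dim U$. If the action is nontrivial, then $\operatorname{trdeg}R^U\le\operatorname{trdeg}R-1$.

The first inequality follows from Rosenlicht's theorem, because (U1) applied to ideals of denominators gives $(\operatorname{Frac}R)^U=\operatorname{Frac}(R^U)$. The second holds because $R^U$ is algebraically closed in $R$.

**Lemma 1.** *If $U$ acts nontrivially on $F$, then the image $\overline{F^U}\subseteq K[X]$ has transcendence degree less than $m$.*

*Proof.* Suppose that $b_1,\dots,b_m\in F^U$ have algebraically independent images. Their Jacobian is nonzero at some point of $K^m$. Translations of the generators are automorphisms of $F$, so we may assume that this point is $0$.

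After subtracting scalars, the $b_i$ lie in $\mathfrak m=(x_1,\dots,x_m)$ and have linearly independent linear parts. Hence they generate $F$ modulo $\mathfrak m^{k+1}$ for every $k$. Each $\partial\in\operatorname{Lie}U$ acts as a derivation killing the $b_i$, so
$$\partial F\subseteq\bigcap_k\partial(\mathfrak m^{k+1})\subseteq\bigcap_k\mathfrak m^k=0 .$$
Thus $U$ acts trivially, a contradiction. ∎

## 3. Polynomials that absorb traces

Let $A$ be a finite-dimensional algebra with radical $J$ and Wedderburn decomposition
$$A=A_1\oplus\dots\oplus A_r\oplus J,\qquad A_i\cong M_{n_i}.$$
Let $e_i$ be the unit of $A_i$. Put $t=\dim A/J$, and let $s\geq 0$ be maximal with $J^s\ne0$. The *index* of $A$ is $(t,s)$. Indices are ordered lexicographically.

An element is *elementary* if it lies in some $A_i$ or some $e_iJe_j$. We say that it *meets* $i$, or $i$ and $j$, respectively. An element of $e_iJe_j$ with $i\ne j$ is a *bridge*. An evaluation of a polynomial is elementary if all variables take elementary values.

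A multilinear polynomial $g(y_1,\dots,y_t,\dots)$ is *absorbing for $A$* if:

- it is not an identity of $A$;
- it is alternating in $y_1,\dots,y_t$;
- it vanishes on $A$ whenever some $y_j$ lies in $J$.

In the variables $y_j$, such a polynomial factors through the line $\bigwedge^t(A/J)$. This gives the Razmyslov–Zubrilin identity
$$\sum_{j=1}^t g(y_1,\dots,ay_j,\dots,y_t,\dots)=\tau(a)\,g(y_1,\dots,y_t,\dots). \tag{1}$$
It holds in $A\otimes S$ for every commutative algebra $S$, where $\tau(a)\in S$ is the trace of left multiplication by $a$ on $(A/J)\otimes S$.

**Lemma 2.** *Let $r\ge2$. Suppose that a multilinear polynomial $f$ has a nonzero elementary evaluation which meets all of $1,\dots,r$ and has exactly $s$ radical values. Assume one of the following:*

1. *all these radical values are bridges;*
2. *$f$ vanishes at every elementary evaluation with fewer than $s$ radical values.*

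*Then some consequence of $f$ is absorbing for $A$.*

*Proof.* Some monomial is nonzero at the given evaluation. Since $r\ge2$, each $i$ is therefore met by a bridge among the values. For each $i$, choose a variable $x$ whose value is such a bridge.

Let $c_i$ be a product of $s+1$ Capelli polynomials
$$\sum_{\sigma}\operatorname{sgn}(\sigma)\,p_0y_{\sigma(1)}p_1\cdots y_{\sigma(n_i^2)}p_{n_i^2}$$
in disjoint new variables, numbered $0,\dots,s$. Replace the chosen variable $x$ by $c_ix$ or $xc_i$, according to the side on which its value meets $i$. A variable may be chosen twice, once on each side.

The values of $c_i$ on $A_i$ span $A_i$, which contains $e_i$. Hence we can give the variables of each $c_i$ values in $A_i$ so that the resulting polynomial $f_1$ has a nonzero value $\gamma$.

For $0\le l\le s$, let $Y_l$ be the union, over all $i$, of the $y$-variables in the $l$-th factor of $c_i$. It has $t$ elements. For $l\ge1$, add to $Y_l$ the $l$-th variable of $f$ with a radical value. Let $g$ be obtained by alternating $f_1$ in each of $Y_0,\dots,Y_s$.

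Consider a term of $g$ at our evaluation. Each $y$-position in $c_i$ is flanked by elements of $A_i$. So the term vanishes if this position receives a bridge or an element of $A_j$ with $j\ne i$. In particular, all bridges stay in place in a nonzero term.

Suppose that a radical value which is not a bridge moves. Its original position, which has no $c_i$ attached, then receives a semisimple value. The term is now an elementary evaluation of $f$ with fewer than $s$ radical values, and it vanishes by assumption 2.

Thus only permutations within the individual Capelli polynomials contribute. Each contributes $\gamma$, so $g$ is not an identity of $A$.

Finally, evaluate $g$ at arbitrary elementary elements. Each of $Y_1,\dots,Y_s$ has $t+1$ elements, so each must receive a radical value if the result is nonzero. A further radical value in $Y_0$ puts the result in $J^{s+1}=0$. Hence $g$ is absorbing in the variables $Y_0$. ∎

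**Lemma 3.** *Suppose that $2\le w(F)<\infty$. Then $F$ has the same identities as a product $A\times A'$ of finite-dimensional algebras, with $A'$ possibly zero, such that:*

- *$A/J$ has at least $w(F)$ simple components;*
- *some identity of $A'$ is absorbing for $A$.*

*Proof.* Start with a finite family of finite-dimensional algebras whose product has the same identities as $F$. Whenever possible, replace a member by finitely many algebras of smaller index without changing the identities of the product. This process terminates by König's lemma.

Some member $A$ of the final family has $r\ge w(F)$ simple components. Let $A'$ be the product of the other members. The following algebras satisfy the identities of $A$ and have smaller index.

- The corners $(1-e_i)A(1-e_i)$.
- If $s\ge1$, the algebra $H/H_{\ge s}$. Here $H$ is the free product $(A/J)*K\langle z_1,\dots,z_s\rangle$ modulo all values of the identities of $A$. It is graded by degree in the $z_j$, its components are finite-dimensional, and $H_0=A/J$.

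Since $A$ cannot be replaced by these algebras, there is a multilinear polynomial $f$ which vanishes on all of them and on $A'$, but not on $A$.

Take a nonzero elementary evaluation of $f$ on $A$. It meets every $i$, since $f$ vanishes on the corners. It has at most $s$ radical values, since $J^{s+1}=0$.

Now take any elementary evaluation with $k<s$ radical values, and replace these values by $z_1,\dots,z_k$. The resulting value of $f$ lies in $H_k$. This space embeds in $H/H_{\ge s}$, so the value is zero. Specializing $H\to A$ shows that the original evaluation is zero.

Lemma 2 therefore applies to $f$. Every consequence of $f$ is an identity of $A'$, which completes the proof. ∎

## 4. The PI case

In this section we assume:

> **(H)** $F$ has the same identities as $A\times A'$, where $A$ is finite-dimensional, and some identity $g$ of $A'$ is absorbing for $A$.

Let $S=K[A^m]$, and let $\rho:F\to A\otimes S$ be the generic evaluation. Every homomorphism $F\to A\otimes R$, with $R$ commutative, is obtained from $\rho$ by a unique homomorphism $S\to R$. Hence an action of $U$ on $F$ induces an action on $S$ with
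$$\rho(ua)=(1\otimes u)\rho(a).$$
This action is rational, because $S$ is generated by an image of the rational module $A^*\otimes F$.

Let $\operatorname{tr}_i(a)\in S$ be the trace of the component of $\rho(a)$ in $M_{n_i}(S)$. The maps $\operatorname{tr}_i$ are $U$-equivariant, and the trace in (1) is $\tau=\sum n_i\operatorname{tr}_i$. Put
$$Z_i=K[\operatorname{tr}_i(F)],\qquad Z=Z_1\cdots Z_r,\qquad Z_\tau=K[\tau(F)].$$
Each $Z_i$ is a ring of matrix invariants and is finitely generated [P]. The $Z_i$ involve disjoint sets of variables, so $Z\cong Z_1\otimes\dots\otimes Z_r$.

The ring $Z$ is integral over $Z_\tau$. Indeed, by Newton's formulas the characteristic polynomial of left multiplication by $\rho(a)$ on $(A/J)\otimes S$ has coefficients in $Z_\tau$, and $\operatorname{tr}_i(a)$ is a sum of some of its roots.

**Proposition 4.** *Assume* (H)*, and suppose that $B=F^U$ is finitely generated. Then $Z^U$ is integral over a finitely generated subalgebra*
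$$D\subseteq K[\operatorname{tr}_1(B),\dots,\operatorname{tr}_r(B)].$$

*Proof.* By Shirshov's height theorem [D2], $B$ is spanned by products $w_1^{k_1}\cdots w_h^{k_h}$, where $h$ is bounded and the $w_j$ belong to a fixed finite subset of $B$. For $w$ in this subset, let $\chi_{i,w}$ be the characteristic polynomial of the component of $\rho(w)$ in $M_{n_i}(S)$. Let $D$ be generated by the coefficients of all the $\chi_{i,w}$. These are polynomials in the traces $\operatorname{tr}_i(w^k)$.

The monic polynomial $(\prod_i\chi_{i,w})^{s+1}$ annihilates $\rho(w)$. Therefore $D\rho(B)$ is a finite $D$-module.

Let $I\subseteq F$ be the linear span of the values of $g$ on $F$. It is nonzero and $U$-stable. Its elements are identities of $A'$, so (H) shows that $\rho$ is injective on $I$. By (1), $\rho(I)$ is a $Z_\tau$-module. Choose $0\ne b\in I^U$ by (U1). Then
$$Z_\tau^U\,\rho(b)\subseteq\rho(I)^U=\rho(I^U)\subseteq\rho(B). \tag{2}$$

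Let $z\in Z^U$, and let $\alpha_1,\dots,\alpha_q$ be the coefficients of its minimal polynomial over $\operatorname{Frac}Z_\tau$. They are $U$-invariant and integral over $Z_\tau$. Put $R=K[\alpha_1,\dots,\alpha_q]$.

The module $Z_\tau R\subseteq\operatorname{Frac}Z_\tau$ is finite over $Z_\tau$. Hence $\{c\in Z_\tau:cR\subseteq Z_\tau\}$ is a nonzero $U$-stable ideal. Choose a nonzero invariant $c$ in it. Then $cR\subseteq Z_\tau^U$, and (2) gives
$$D[\alpha_1,\dots,\alpha_q]\cdot c\rho(b)\subseteq D\rho(B).$$

As a $D$-module, the left side is isomorphic to $D[\alpha_1,\dots,\alpha_q]$, because $c\rho(b)$ is a nonzero vector in $A\otimes\operatorname{Frac}S$. Since $D$ is noetherian, this module is finite. So the $\alpha_j$ are integral over $D$, and hence so is $z$. ∎

**Proposition 5.** *Assume* (H)*. If $U$ acts nontrivially on $F$ and $B=F^U$ is finitely generated, then $r\le\dim U$.*

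*Proof.* We first show that $U$ acts nontrivially on every $Z_i$. Otherwise some $Z_i\subseteq Z^U$ is integral over $D$.

Specialize the generic elements to scalar multiples of $1_A$. This is a homomorphism $S\to K[X]$ sending $\operatorname{tr}_j(a)$ to $n_j\bar a$. It maps $Z_i$ onto $K[X]$ and $D$ into $\bar B$. Thus $K[X]$ is integral over $\bar B$, contradicting Lemma 1.

Since $D\subseteq Z_1^U\cdots Z_r^U$, Proposition 4 and (U2) now give
$$\sum_i\operatorname{trdeg}Z_i-\dim U\le\operatorname{trdeg}Z^U=\operatorname{trdeg}D\le\sum_i(\operatorname{trdeg}Z_i-1).$$
Hence $r\le\dim U$. ∎

**Proof of Theorem A for PI-algebras.** We have $1\le\dim U<w(F)$. Apply Lemma 3 and Proposition 5. ∎

**Proof of Theorem B(d).** The algebra $A=UT(n_1,\dots,n_r)$ has two generators: a diagonal matrix with distinct entries, and the matrix with all permitted entries equal to 1. Hence $F$ and $A$ have the same identities.

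Here $s=r-1$, and a product of $r-1$ distinct variables has a nonzero evaluation at bridges meeting all of $1,\dots,r$. By Lemma 2, (H) holds with $A'=0$. Proposition 5 now applies, in fact to every nontrivial action of a unipotent group of dimension less than $r$. ∎

**Proof of Theorem B(e).** Here (H) holds with $A=M_2$, $A'=0$, and $g$ the Capelli polynomial alternating in four variables. The ring $Z$ is a polynomial ring in five variables (see [DG, Section 7]).

Let $U=\mathbb G_a$ and suppose that $B=F^U$ is finitely generated. The integral closure of $D$ in $\operatorname{Frac}Z$ is finite over $D$. So Proposition 4 shows that $Z^U$ is finitely generated. By (U2), its dimension is at least 4.

Restriction to diagonal matrices is the $U$-equivariant homomorphism
$$\varphi:Z\to K[X]\otimes K[X],\qquad \operatorname{tr}(a)\mapsto\bar a\otimes1+1\otimes\bar a .$$
The target has dimension 4 and is integral over the image. Hence $\ker\varphi$ is a $U$-stable prime of height one. Write it as $\Delta Z$. Since $U$ has no nontrivial characters, $\Delta$ is invariant.

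It follows that $\varphi(Z^U)\cong Z^U/\Delta Z^U$, which has dimension at least 3. But this ring is integral over $\varphi(D)\subseteq\bar B\otimes\bar B$, whose transcendence degree is at most 2 by Lemma 1. This is a contradiction. ∎

## 5. Free algebras and Theorem B(f)

Let $Q=F_m(\operatorname{var}M_n)$ and $Q^e=Q\otimes Q^{\mathrm{op}}$.

The algebra $Q^e$ is a domain. To see this, let $\Lambda=K\langle p,q\rangle/(pq-\omega qp)$, where $\omega$ is a primitive $n$-th root of unity. Over an algebraic closure of the fraction field of its centre, $\Lambda$ becomes an $n\times n$ matrix algebra with basis $p^aq^b$, $0\le a,b<n$. So $x_i\mapsto\sum t_{iab}p^aq^b$ embeds $Q$ in a polynomial ring $\Lambda[\mathbf t]$. The algebra $\Lambda[\mathbf t]\otimes\Lambda[\mathbf t]^{\mathrm{op}}$ is an iterated skew polynomial ring, hence a domain.

Grade the free product $\Gamma=Q*K\langle\xi_1,\dots,\xi_m\rangle$ by degree in the $\xi_i$. With $V=\sum K\xi_i$, we have
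$$\Gamma_l=Q\otimes(V\otimes Q)^{\otimes l}.$$
For $l\ge1$ this is a free $Q^e$-module.

Let $\pi:F\to Q$ be the natural map. The rule $\Phi(x_i)=\pi(x_i)+\xi_i$ defines a homomorphism $\Phi=\sum\Phi_l$ in each of two situations.

- **(I)** $F=K\langle X\rangle$ and $n$ is arbitrary. Then $\Phi:F\to\Gamma$ is injective, as one sees by sending the generators of $Q$ to zero.
- **(II)** $UT_2\in\mathfrak W$, $n=1$, and the target is $\Gamma/\Gamma_{\ge2}$. This algebra satisfies $[y_1,y_2][y_3,y_4]=0$, so it lies in $\operatorname{var}UT_2$ [D2]. Only $\Phi_0$ and $\Phi_1$ are defined.

In both situations $\ker\pi$ is stable under automorphisms of $F$, so $U$ acts on $Q$.

Say that $b\in F$ has *order* $l$ if $\Phi_l(b)$ is the first nonzero component of $\Phi(b)$. Let $F\otimes F^{\mathrm{op}}$ act on $F$ by $(a\otimes a')b=aba'$. If $b$ has order $l$, then
$$\Phi_l(\theta b)=(\pi\otimes\pi)(\theta)\,\Phi_l(b)\qquad(\theta\in F\otimes F^{\mathrm{op}}). \tag{3}$$

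**Lemma 6.** *In situation* (I) *or* (II)*, suppose that:*

- *some $b\in F^U$ has order $l\ge1$;*
- *some $\theta\in(F\otimes F^{\mathrm{op}})^U$ has an image $\theta'\in Q^e$ which is not fixed by $U$ acting on the first factor alone.*

*Then $F^U$ is not finitely generated.*

*Proof.* Let $U$ act on $Q^e$ and on each $\Gamma_j$ through the leftmost tensor factor only. For a nonzero element $\gamma$ of one of these spaces, let $\deg_U\gamma$ be the degree of the polynomial map $u\mapsto u\gamma$, in fixed affine coordinates on $U$.

By assumption, $\deg_U\theta'\ge1$. The elements $\theta^kb$ lie in $F^U$. Since $\Gamma_l$ is free over the domain $Q^e$, equation (3) gives
$$\deg_U\Phi_l(\theta^kb)=k\deg_U\theta'+\deg_U\Phi_l(b)\ge k .$$

Suppose that $b_1,\dots,b_q$ generate $F^U$. Expand $\Phi_l$ of a product of generators, and in each term locate the first factor of positive $\xi$-degree. The term has the form $\pi(b')\Phi_j(b_i)\gamma$, where $b'\in F^U$, $1\le j\le l$ and $\gamma\in\Gamma_{l-j}$.

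The element $\pi(b')$ is invariant, and $\gamma$ does not affect the leftmost tensor factor. So the degree of the term is at most $\deg_U\Phi_j(b_i)$. Thus $\deg_U$ is bounded on $\Phi_l(F^U)$, a contradiction. ∎

**Proof of Theorem A for $F=K\langle X\rangle$.** For every $n$, the ideal $\ker\pi$ is nonzero. By (U1) it contains an invariant $b\ne0$, which has some order $l\ge1$. Also, $\pi$ is injective on any given finite-dimensional subspace once $n$ is large, since $M_n$ has no identities of degree less than $2n$.

Let $E,E'\subset F$ be finite-dimensional $U$-submodules. Choose $n$ so that $\pi$ is injective on both, and choose $b$ as above. By (3), the equivariant map
$$E\otimes E'\to F,\qquad a\otimes a'\mapsto aba',$$
is injective. By induction, all tensor powers of $E$ embed in $F$ as $U$-modules.

Choose $E$ on which $U$ acts nontrivially, and put $e=\dim E$. Since $U$ acts trivially on $\bigwedge^eE$, we have $E^*\cong\bigwedge^{e-1}E\subseteq E^{\otimes(e-1)}$. So $E^*$ embeds in $F$.

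The canonical element $\theta\in E\otimes E^*\subseteq F\otimes F^{\mathrm{op}}$ is invariant under the diagonal action, but not under the action on the first factor. Choose $n$ anew so that $\pi$ is injective on $E$ and $E^*$, and apply Lemma 6. ∎

**Proof of Theorem B(f).** We work in situation (II) with $U=\mathbb G_a$. Put $h=\delta v$ and $\theta=v\otimes h-h\otimes v$. Then $\theta$ is invariant. Applying $\delta$ to the first factor of its image gives $\bar h\otimes\bar h\ne0$. By Lemma 6, it remains to find a constant of order 1.

We first find $a\in F^\delta$ with $\bar a\notin K$. If $\bar h\notin K$, take $a=h$. Otherwise choose $k$ with $\delta^{k+1}x_i=0$ for all $i$, and define $\sigma_j\in F$ by
$$(h+\lambda v)^k=\sum_j\binom kj\sigma_j\lambda^j ,$$
where $\lambda$ is a central variable. Thus $\sigma_j$ is the average of all words with $j$ letters $v$ and $k-j$ letters $h$, and $\delta\sigma_j=j\sigma_{j-1}$. Hence the elements
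$$a_i=\sum_{j=0}^k\frac{(-1)^j}{j!}\,\delta^j(x_i)\,\sigma_j$$
are constants. They satisfy $\bar a_i\equiv\bar h^kx_i\pmod{\bar v}$, where $\bar h\in K^*$. If all $\bar a_i$ were scalars, then $K[X]/(\bar v)$ would be spanned by 1. This is impossible, since $\bar v\notin K$ and $m\ge2$. So some $a_i$ serves as $a$.

The polynomial $\bar a$ is a constant of the induced derivation of $K[X]$, while $\bar v$ is not. Hence $\bar a$ and $\bar v$ are algebraically independent. Choose a point at which their differentials are independent and $\bar h\neq0$. Translate this point to the origin, and subtract from $a$ and $v$ their constant terms.

The element $b=vah-hav$ is a constant with $\bar b=0$. Its quadratic component is $\bar h(0)[v',a']$, where $v',a'$ are the linearly independent linear parts of $v,a$. The map $\Phi_1$ preserves total degree, and $\Phi_1([v',a'])\ne0$. So $b$ has order 1. ∎

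## 6. Consequences and sharpness of Theorem A

By Giambruno and Zaicev [GZ], the exponent of a finite-dimensional algebra over an algebraically closed field is the largest dimension of a sum of distinct simple components $A_{i_1},\dots,A_{i_k}$ with $A_{i_1}JA_{i_2}\cdots JA_{i_k}\ne0$. The exponent is unchanged by field extension. Since $M_n$ has two generators, every proper variety satisfies
$$n(\mathfrak W)^2\le\exp F\le w(F)\,n(\mathfrak W)^2. \tag{4}$$

**Proof of Theorem B(a)–(c).** Part (a) is a case of Theorem A. In (c), inequality (4) gives $w(F)\ge2$, and Theorem A applies. In (b) we have $n(\mathfrak W)=1$, while $\exp F\ge2$ because $F$ maps onto $UT_2$. So (b) follows from (c). ∎

We also obtain a higher-dimensional version of the Drensky–Gupta theorem for linear groups. Their theorem is the case $d=1$.

**Corollary 7.** *If $U\subseteq GL_m$ is unipotent of dimension $d\ge1$ and $UT_{d+1}\in\mathfrak W$, then $F^U$ is not finitely generated.*

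*Proof.* By complete reducibility of $GL_m$-modules, $F^U$ maps onto $F_m(\operatorname{var}UT_{d+1})^U$ [DG, Proposition 4.2]. By (4), the algebra $F_m(\operatorname{var}UT_{d+1})$ has width at least $d+1$. Apply Theorem A. ∎

**Proof of Theorem C(2).** By Maltsev's theorem [D2], $F=K\langle x,y\rangle/C^d$, where $C$ is the ideal generated by $c=[x,y]$. The algebra $F$ has the same identities as $UT_d$, so $w(F)\le d$. Equality follows from (4).

Let $U\cong\mathbb G_a^d$ consist of the automorphisms
$$x\mapsto x,\qquad y\mapsto y+p(x),\qquad \deg p<d.$$
They fix $x$ and $c$.

The rewriting rule $yx\to xy-c$ has no ambiguities and never decreases the number of letters $c$. Hence the words $x^{a_0}y^{b_0}c\cdots c\,x^{a_j}y^{b_j}$ with $j$ letters $c$ form a basis of $C^j/C^{j+1}$. This identifies $C^j/C^{j+1}$ with $K[x_0,y_0,\dots,x_j,y_j]$, on which $U$ acts by $y_i\mapsto y_i+p(x_i)$.

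For $j<d$, Lagrange interpolation shows that the invariants of this action are $K[x_0,\dots,x_j]$. They are all images of polynomials in $x$ and $c$. Induction along the $C$-adic filtration shows that $x$ and $c$ generate $F^U$. ∎

## 7. Proof of Theorem C(1)

Put $k=m-1\ge4$, $M=M_2(K)$, $G=PGL_2$ and $P=M^k$. We regard $F$ as the algebra of maps $P\times M\to M$ generated by the projections $x_1,\dots,x_k,z$. Let $T$ be generated by $F$ and its traces. Let $F_0\subseteq T_0$ be the corresponding algebras in $x_1,\dots,x_k$ alone.

We use three classical facts.

- $T$ and $T_0$ consist of all $G$-equivariant polynomial maps to $M$ from $P\times M$ and from $P$, respectively [P].
- If $x\in P$ is *irreducible*, meaning that its components generate $M$, then its orbit is closed and its stabilizer is trivial [Ar]. The remaining tuples have a common eigenvector, and they form a closed set of codimension $k-1$.
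- $M$ has a multilinear central polynomial which is alternating in four of its variables (Razmyslov; see [R, §1.4]).

Let $\mathfrak c\subseteq K[P]^G$ be the span of the values of this central polynomial on $F_0$. The elements of $\mathfrak c$ have no common zero at an irreducible tuple. By (1),
$$\mathfrak cT_0\subseteq F_0,\qquad \mathfrak cT\subseteq F. \tag{5}$$

We first construct the intended quotient of $P\times M$, and then a derivation that produces it.

### Step 1. A complete intersection

Put $N=\lceil k/2\rceil+1$ and $p=3N-3$. Then $N\le k-1$. For a tensor $\lambda=(\lambda^l_{ij})$, let $Y\subseteq P\times\mathfrak{sl}_2^N$ be the closed subscheme defined by
$$\sum_{i=1}^k\sum_{j=1}^N\lambda^l_{ij}\operatorname{tr}(x_iy_j)=0,\qquad l=1,\dots,p. \tag{6}$$
Its fibre $Y_x$ over $x\in P$ is the kernel of a linear map $L_x:\mathfrak{sl}_2^N\to K^p$. Put $c(x)=\dim\operatorname{coker}L_x$, so that $\dim Y_x=3+c(x)$.

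We claim that a general $\lambda$ has the following two properties.

- **(i)** For every $0\ne\xi\in K^k$, the $p\times N$ matrix $\big(\sum_i\lambda^l_{ij}\xi_i\big)_{l,j}$ has rank $N$.
- **(ii)** For every $c\ge1$, the set $\{x:c(x)=c\}$ has codimension at least $c+2$ in $P$.

For (i), fix $\xi\neq0$. The bad tensors $\lambda$ have codimension $p-N+1=2N-2\ge k$, whereas $\xi$ varies in $\mathbb P^{k-1}$.

For (ii), stratify $P$ by the dimension $e\le3$ of the span of the traceless parts of the $x_i$. The stratum with a given $e$ has codimension $(3-e)(k-e)$. For fixed $x$ in it, $L_x$ factors through a fixed quotient of dimension $eN$. The induced $p\times eN$ matrix depends linearly and surjectively on $\lambda$.

Matrices of this size with cokernel of dimension $c$ have kernel of dimension $\nu=eN-p+c\ge0$, and they have codimension $c\nu$. So for general $\lambda$, the corresponding locus in $P$ has codimension at least
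$$(3-e)(k-e)+c\nu .$$
This is at least $c+2$ in every case:

- If $e=3$, then $\nu=c+3$.
- If $e\le2$ and $\nu\ge1$, then $(3-e)(k-e)\ge2$ and $c\nu\geq c$.
- If $e\le2$ and $\nu=0$, then $c+2=(3-e)N-1$, and $(3-e)(k-e-N)\ge(3-e)(1-e)\ge-1$.

Fix $\lambda$ satisfying (i) and (ii). By (ii), $\dim Y\leq\dim P+3$. So $Y$ is a complete intersection, and hence Cohen–Macaulay of pure dimension $\dim P+3$.

Let $\Omega\subseteq P$ be any open set whose complement has codimension at least 2. By (ii), the complement of its preimage $Y_\Omega$ has codimension at least 2 in $Y$. Therefore
$$\mathcal O(Y_\Omega)=K[Y]. \tag{7}$$

### Step 2. The derivation

Let $\Omega_0$ be the open set of irreducible $x$ with $c(x)=0$. Its complement has codimension at least 2. Over $\Omega_0$, the scheme $Y$ is a vector bundle of rank 3.

Let $\mathcal H$ be the $K[P]$-module of polynomial maps
$$x\mapsto\psi_x\in\operatorname{Hom}(M,\mathfrak{sl}_2^N)\quad\text{with}\quad L_x\psi_x=0.$$
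Over $\Omega_0$ it is locally free, with fibres $\operatorname{Hom}(M,Y_x)$.

For $x\in\Omega_0$, the module $\mathcal H$ maps onto its restriction to the closed orbit $Gx\cong G$. Taking invariants of the reductive group $G$ shows that evaluation $\mathcal H^G\to\operatorname{Hom}(M,Y_x)$ is onto. The same is true for $\mathfrak c\mathcal H^G$. Surjectivity is an open condition on $x$, so some finite-dimensional subspace of $\mathfrak c\mathcal H^G$ maps onto all these fibres.

The nonsurjective linear maps $K^4\to K^3$ have codimension 2. Hence a general element $\psi$ of this subspace maps $M$ onto $Y_x$ for all $x$ in a $G$-stable open set $\Omega\subseteq\Omega_0$ whose complement in $P$ has codimension at least 2. Its components $\psi_1(x,z),\dots,\psi_N(x,z)$ lie in $\mathfrak cT$ and are linear in $z$.

The kernel of $\psi$ is a line bundle on $\Omega$. Since $\operatorname{Pic}\Omega=0$, it has a nowhere vanishing section $f_0$. Since $\mathcal O(\Omega)=K[P]$, this section is a polynomial map $P\to M$ and is unique up to a scalar. The group $G$ has no nontrivial characters, so $f_0$ is equivariant. Thus $f_0\in T_0$.

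Multiply $f_0$ by a nonzero element of $\mathfrak c$. By (5), we obtain $0\ne f\in F_0$. Define
$$\delta x_i=0,\qquad \delta z=f .$$
This derivation of $F$ is the restriction of differentiation in the variable $z$ in the direction $f(x)$. We also write $\delta$ for this operator on $K[P\times M]$ and on $T$.

### Step 3. The constants

A function is killed by $\delta$ exactly when it is killed by differentiation along $f_0$. The map $\psi:\Omega\times M\to Y_\Omega$ is a surjection of vector bundles with kernel spanned by $f_0$. By (7), pullback along $\psi$ therefore gives a $G$-equivariant isomorphism
$$K[Y]\cong K[P\times M]^\delta .$$
Consequently $T^\delta\cong(K[Y]\otimes M)^G$. Under this isomorphism $y_j$ corresponds to $\psi_j$, and degree in the $y_j$ corresponds to degree in $z$. We identify the two algebras.

By reductivity and [P], $T^\delta$ is generated by the *letters* $x_i,y_j$ and the traces of words in them. Write $T^\delta=T_0\oplus I$, where $I$ is the part of positive degree in the $y_j$.

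The ideal $\mathfrak cT$ contains the $\psi_j$ and is closed under taking traces. So $I\subseteq\mathfrak cT\subseteq F$, and
$$F^\delta=F_0\oplus I. \tag{8}$$

### Step 4. Finite generation

Let $\mathcal N=\sum_v(vI+Iv)$, where $v$ runs over the letters. We show that $I/\mathcal N$ is finite-dimensional. It is a module over the ring $K[Y]^G$, which is generated by the traces of words.

For nonempty words $a,b$ we use the polarized Cayley–Hamilton identity
$$\operatorname{tr}(ab)-\operatorname{tr}(a)\operatorname{tr}(b)=ab+ba-\operatorname{tr}(a)b-\operatorname{tr}(b)a . \tag{9}$$
The right side multiplies $I$ into $\mathcal N$. So the trace of a word acts on $I/\mathcal N$ as the product of the traces of its letters. Since $\operatorname{tr}y_j=0$, every element of $K[Y]^G$ acts as a polynomial in $\xi_i=\operatorname{tr}x_i$, $i=1,\dots,k$.

The space $I$ is spanned by products of one word, possibly empty, and some traces, with a letter $y_j$ occurring somewhere. Such a product lies in $\mathcal N$ in two cases:

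- the word contains some $y_j$ and has length at least 2;
- the word is nonempty and some trace involves a $y_j$.

Hence the module $I/\mathcal N$ is generated by the $y_j$ and the elements $\operatorname{tr}(ay_j)$, with $a$ a nonempty word. Taking $b=y_j$ in (9) gives
$$\operatorname{tr}(ay_j)\equiv-\operatorname{tr}(a)\,y_j\pmod{\mathcal N}. \tag{10}$$

Thus $y_1,\dots,y_N$ generate $I/\mathcal N$ over $K[\xi_1,\dots,\xi_k]$. By (6) and (10), they satisfy
$$\sum_{j=1}^N\Big(\sum_{i=1}^k\lambda^l_{ij}\xi_i\Big)y_j\equiv0\pmod{\mathcal N},\qquad l=1,\dots,p .$$
By property (i), this finitely generated module is supported at the origin. It is therefore finite-dimensional.

Grade $(K[Y]\otimes M)^G$ by giving every letter degree 1. Choose finitely many homogeneous elements spanning $I$ modulo $\mathcal N$. By induction on degree, these elements and the letters generate an algebra containing $I$ and $F_0$. They all lie in $F^\delta$, so by (8) they generate $F^\delta$. ∎
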